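\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{algorithmic}
\usepackage{algorithm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\newenvironment{proof}[1][Proof]{\noindent{\it #1:~}}{\hfill $\Box$\smallskip\par}

\begin{document}

\title{On (pan, even hole)-free graphs, one hole at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An induced cycle of length four or more is called a hole, and attaching
a pendant vertex to a hole gives a pan. Cameron, Chaplick and Ho\`ang
showed that a pan or an even hole can be found in $O(nm)$ time in any
graph that has one, and that clique cutsets break the remaining graphs
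into pieces which, apart from universal vertices, are unit circular-arc
graphs. We give a short proof of both theorems. The structure is read off
from a single well-chosen hole. The algorithm needs no decomposition: it
finds a hole, tests it in linear time, deletes a clique, and repeats.
\end{abstract}

\section{Introduction}\label{sec:introduction}

An induced cycle of length four or more is called a {\em hole}, and it is
{\em even} or {\em odd} according to its length. The graphs with no hole
are the {\em chordal} graphs. They can be built from cliques by gluing
along cliques \cite{Dir1961}, and they can be recognized in linear time
\cite{TarYan1984}. Excluding only the even holes gives a much harder
class; the recognition algorithm of \cite{LaiLu2020} takes $O(n^9)$ time.
Throughout, $n$ and $m$ count the vertices and edges of the input graph.

A vertex outside a hole is {\em pendant} to the hole if it has exactly
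one neighbor there, and the two together then form a {\em pan}. Graphs
with no induced pan generalize claw-free graphs; see \cite{Ola1989} for
their perfection and \cite{BraLoz2010} for their stable sets. Cameron,
Chaplick and Ho\`ang \cite{CCH} described the graphs with neither a pan
nor an even hole, and recognized them in $O(nm)$ time. Their proof
enlarges a hole to a maximal cyclic arrangement of cliques, called a
buoy, and analyzes first the inside of a buoy and then the ways in which
other vertices attach to it. Their algorithm computes Tarjan's clique
cutset decomposition \cite{Tar1985}, builds a buoy in each piece, and
finally searches for pans that lie in no single piece.

We shorten this in two ways. First, we improve the hole instead of
enlarging a buoy. Once each vertex of the hole has been exchanged for a
substitute of largest degree, the structure can be read off from the
neighbors that each vertex has on that one hole. This replaces the theory
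of general buoys and their attachments. Second, we show that one clique
of the resulting structure can be deleted without changing whether the
graph has a pan or an even hole. This replaces both the decomposition and
the search across its pieces, and leaves a chordality test as the only
imported algorithm.

Section~\ref{sec:definitions} states the two theorems and says what we
take from earlier work. The structure theorem is proved in
Section~\ref{sec:properties} and the recognition theorem in
Section~\ref{sec:recognition}. Section~\ref{sec:conclusions} closes with
a question.

\section{Background and results}\label{sec:definitions}

Graphs are finite and simple and are given by adjacency lists;
{\em linear time} means $O(n+m)$ time. We identify an induced subgraph
with its vertex set, so $|P|$ is the number of vertices of a path $P$,
and we write $P+x$ for $P\cup\{x\}$. The set $N[v]$ consists of $v$ and
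its neighbors, and $N(D)$ consists of the vertices outside a set $D$ with
a neighbor in $D$. We say that $u$ {\em dominates} $v$ if
$N[v]\subseteq N[u]$, and that $u$ and $v$ are {\em comparable} if one of
these two closed neighborhoods contains the other. Distinct comparable
vertices are adjacent, and they never lie on a common hole.

An {\em obstruction} is an induced pan or an even hole, and a graph with
no obstruction is {\em (pan, even hole)-free}. A {\em clique cutset} of a
connected graph is a clique whose deletion disconnects it. Splitting a
graph along clique cutsets for as long as possible produces its
{\em atoms}; all we need is that a connected graph with no clique cutset
is its own only atom. A {\em unit circular-arc graph} is the intersection
graph of arcs of equal length on a circle. The {\em join} of two disjoint
graphs is formed by adding all edges between them.

Our proofs rely on two classical facts about chordal graphs and on no
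other outside result.

\begin{theorem}\label{thm:dirac}{\rm\cite{Dir1961}}
A connected chordal graph with no clique cutset is a clique.
\end{theorem}

\begin{theorem}\label{thm:TY}{\rm\cite{TarYan1984}}
In linear time one can find a hole in a given graph or determine that the
graph is chordal.
\end{theorem}

The two statements we prove are Theorems 2.3 and 2.4 of \cite{CCH}; the
second is the main result of that paper. In its time bound we assume
$m\ge 1$.

\begin{theorem}\label{thm:structure}
Let $G$ be a connected graph whose atoms are all (pan, even hole)-free.
Then $G$ has a clique cutset, or $G$ is a clique, a unit circular-arc
graph, or the join of a unit circular-arc graph and a clique.
\end{theorem}

\begin{theorem}\label{thm:main}
There is an $O(nm)$-time algorithm which, for any graph $G$, returns an
induced pan or an even hole of $G$, or correctly reports that there is
neither.
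\end{theorem}

Several ingredients are not new, although we prove them all. The
structure that we arrive at is that of \cite{CCH}. From the same paper
come the statement of Observation~\ref{obs:neighbors}, the test of
comparability by sorting degrees, and the parity argument for (P8) below;
our arc model is a numerical version of theirs. The closest later work is
that of Boncompagni, Penev and Vu\v{s}kovi\'c \cite{BPV}. They decompose
a much larger class by clique cutsets, and recognize that class in
$O(n^6)$ time. Our bags are their sets of twins with respect to a hole,
and the bags of a dominant hole form what they call a {\em ring}. Both
papers observe that a hole inside such a structure uses one vertex of
each bag. Cao, Grippo and Safe \cite{CGS} also start a certifying
algorithm by finding one hole and classifying all vertices by their
neighbors on it. Our contribution is the short route through
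Lemmas~\ref{lem:bags} and~\ref{lem:dominant}, and the reduction in
Lemma~\ref{lem:delete}.

\section{Properties of (pan, even hole)-free graphs}\label{sec:properties}

In the first two subsections $G$ is an arbitrary graph. Each step either
confirms a property or exhibits an obstruction, so one argument serves
both theorems. It is understood that we stop at the first obstruction
found.

\subsection{Neighbors of holes}

\begin{observation}\label{obs:neighbors}
Let $H$ be an odd hole and let $x\notin H$. Unless the neighbors of $x$
on $H$ are no vertices, two consecutive vertices, three consecutive
vertices, or all vertices, an obstruction can be found in linear time.
\end{observation}

\begin{proof}
Suppose that none of the four cases holds. If $x$ has just one neighbor
on $H$, then $H+x$ is a pan. Otherwise $H$ has a subpath $P$, with
$|P|\ge 3$, on which the neighbors of $x$ are exactly the two ends $a$
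and $b$. The path $Q=H-P$ is not empty, or else the neighbors of $x$
would be two consecutive vertices. So $P+x$ is a hole. If it is even we
are done; otherwise $|P|$ is even and $|Q|$ is odd.

If $Q$ is a single vertex $q$, then $x$ is not adjacent to $q$, or else
its neighbors would be three consecutive vertices. So $x,a,q,b$ is an
even hole. Let $|Q|\ge 3$. An end of $Q$ not adjacent to $x$ is pendant
to $P+x$, and so is an interior vertex of $Q$ adjacent to $x$. If $Q$ has
no vertex of either kind, then $Q+x$ is an even hole.
\end{proof}

Let $H=h_0,h_1,\ldots,h_{\ell-1}$ be an odd hole, so $\ell\ge 5$, and
read subscripts modulo $\ell$. Define pairwise disjoint sets
\[
\begin{array}{ll}
R=\{v: N[v]\cap H=\emptyset\}, \quad &
A_i=\{v: N[v]\cap H=\{h_i,h_{i+1}\}\},\\[3pt]
U=\{v: N[v]\cap H=H\}, &
B_i=\{v: N[v]\cap H=\{h_{i-1},h_i,h_{i+1}\}\}.
\end{array}
\]
We call $B_i$ the {\em bag} of $h_i$. It contains $h_i$, and exchanging
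$h_i$ for any vertex of $B_i$ again gives a hole of length $\ell$. Let
$B$ be the union of the bags, and let
\[
W_i=A_{i-2}\cup B_{i-1}\cup B_{i+1}\cup A_{i+1}.
\]
A vertex outside the path $H-h_i$ belongs to $W_i$ if and only if its
neighbors on that path are exactly the first two or exactly the last two
vertices.

\begin{lemma}\label{lem:bags}
Given an odd hole $H$, in linear time we can find an obstruction or
confirm the following for all $i$.
\begin{itemize}
\item[\rm(P1)] The sets $R,U,A_0,\ldots,A_{\ell-1},B_0,\ldots,B_{\ell-1}$
cover $V(G)$.
\item[\rm(P2)] Any two vertices of $B_i$ are comparable; in particular,
$B_i$ is a clique.
\item[\rm(P3)] $N[b]-N[c]\subseteq W_i$ for all $b,c\in B_i$.
\end{itemize}
\end{lemma}

\begin{proof}
One pass through the adjacency lists computes the sets. A vertex that is
in none of them gives an obstruction by Observation~\ref{obs:neighbors},
so assume (P1).

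Order every bag by non-increasing degree, using one bucket sort. It is
enough to confirm (P2) and (P3) for successive vertices $b,c$ of a bag
$B_i$: the closed neighborhoods then form a chain, and the difference of
any two of them is a union of successive differences. Computing
$N[b]-N[c]$ and $N[c]-N[b]$ for all successive pairs takes linear time,
as each vertex is in at most two pairs. It remains to obtain an
obstruction from a pair $b,c$ that fails. Let $P=H-h_i$. We may assume
that $b$ and $c$ are adjacent, since otherwise $b,h_{i-1},c,h_{i+1}$ is
an even hole. Both differences then avoid $P+b+c$.

Suppose that the pair fails (P3), say $x\in N[b]-N[c]$ and
$x\notin W_i$. Apply Observation~\ref{obs:neighbors} to $x$ and each of
the odd holes $P+b$ and $P+c$. The vertex $x$ has exactly one more
neighbor on the first than on the second, and among $0,2,3,\ell$ only $2$
and $3$ differ by one. So if no obstruction were returned, the neighbors
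of $x$ on $P$ would be two adjacent vertices which together with $b$ are
three consecutive vertices of $P+b$. That would put $x$ in $W_i$. Hence
an obstruction is returned.

Suppose that the pair satisfies (P3) but fails (P2). Take
$x\in N[b]-N[c]$ and $y\in N[c]-N[b]$; both are in $W_i$. By symmetry,
let the neighbors of $x$ on $P$ be $h_{i+1}$ and $h_{i+2}$. If $x$ and
$y$ are adjacent, then $y,c,b,x$ is an even hole, so assume that they are
not. If the neighbors of $y$ on $P$ are also $h_{i+1}$ and $h_{i+2}$,
then $h_{i+3}$ is pendant to the hole $y,c,b,x,h_{i+2}$. If they are
$h_{i-2}$ and $h_{i-1}$, then $y,c,b,x,h_{i+2},\ldots,h_{i-2}$ is a hole
of even length $\ell+1$.
\end{proof}

\subsection{Dominant holes}

Call an odd hole {\em dominant} if it satisfies (P1)--(P3) and each of
its vertices dominates every vertex of its own bag.

\begin{lemma}\label{lem:dominant}
Given a hole $H$, in linear time we can find an obstruction or a dominant
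hole.
\end{lemma}

\begin{proof}
We may assume that $H$ is odd and, by Lemma~\ref{lem:bags}, that it
satisfies (P1)--(P3). Let $t_i$ be a vertex of largest degree in $B_i$;
by (P2) it dominates all of $B_i$. Then
$t_i\in N[h_{i+1}]\subseteq N[t_{i+1}]$. If $j\notin\{i-1,i,i+1\}$, then
$t_j$ is outside $N[h_i]\cup W_i$, and so outside $N[t_i]$ by (P3). Thus
$T=t_0,\ldots,t_{\ell-1}$ is an odd hole. By (P3) again, each vertex of
$U$ is adjacent to all of $T$.

By a second use of Lemma~\ref{lem:bags} we may assume that $T$ also
satisfies (P1)--(P3). We claim that $T$ is dominant. (The symbols $B_i$
and $U$ still refer to $H$.) Let $x$ be in the bag of $t_i$ with respect
to $T$. By (P2) for $T$, either $t_i$ dominates $x$, as required, or $x$
dominates $t_i$. In the second case $x$ dominates $h_i$, so
$x\in B_i\cup U$ by (P1) for $H$. As $x$ is not adjacent to all of $T$,
we have $x\in B_i$, and so $t_i$ dominates $x$ in this case too.
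\end{proof}

For a dominant hole $H$, the edges at $B$ are all determined, except for
those between consecutive bags:
\begin{itemize}
\item[(P4)] {\em For every $b\in B_i$ we have
$N[b]-(B_{i-1}\cup B_{i+1})=A_{i-1}\cup B_i\cup A_i\cup U$.}
\end{itemize}
Indeed, this holds for $b=h_i$ by (P1). For any other $b\in B_i$ we have
$N[b]\subseteq N[h_i]$, and by (P3) the difference lies in
$N[h_i]\cap W_i=B_{i-1}\cup B_{i+1}$.

\begin{lemma}\label{lem:good}
Given a dominant hole $H$, in linear time we can find an obstruction or
confirm the following for all $i$.
\begin{itemize}
\item[\rm(P5)] $U$ is a clique.
\item[\rm(P6)] At least one of $B_{i-1}\cup B_i$ and $B_i\cup B_{i+1}$ is
a clique.
\item[\rm(P7)] If $A_i\ne\emptyset$, then $B_i\cup B_{i+1}$ is a clique.
\item[\rm(P8)] Each component of $G-(B\cup U)$ meets at most one of
$A_0,\ldots,A_{\ell-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
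Let $y_i$ be a vertex of smallest degree in $B_i$. By (P2), a vertex
outside $B_i$ that is adjacent to $y_i$ is adjacent to all of $B_i$. So
we can test (P5)--(P8) in linear time by counting the neighbors in $U$ of
each vertex of $U$, counting the neighbors of each $y_i$ in $B_{i-1}$ and
in $B_{i+1}$, and computing components. Each failure gives an obstruction
as follows, all adjacencies being supplied by the definitions and (P4).

If (P5) fails, two non-adjacent vertices of $U$ form an even hole with
$h_0$ and $h_2$.

If (P6) fails, $y_i$ has non-neighbors $x\in B_{i-1}$ and $z\in B_{i+1}$,
so $y_i\ne h_i$. Exchanging $h_{i-1}$ for $x$ and $h_{i+1}$ for $z$ gives
a hole to which $y_i$ is pendant.

If (P7) fails, take $a\in A_i$ and a non-neighbor $z\in B_{i+1}$ of
$y_i$. Then $y_i,a,z,h_{i+2},\ldots,h_{i-1}$ is a hole of even length
$\ell+1$.

If (P8) fails, some component meets a set $A_i$ and another such set. By
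breadth-first search in this component, find a shortest path $P$ from
$A_i$ to the union of the other sets; say it ends in $A_j$. The interior
of $P$ lies in $R$. Hence $P$ forms an induced cycle with each of the
paths $h_{i+1},\ldots,h_j$ and $h_{j+1},\ldots,h_i$. The lengths of these
two cycles add up to the odd number $2|P|+\ell$, so one of them is an
even hole.
\end{proof}

Call a dominant hole {\em good} if it satisfies (P5)--(P8).

\begin{corollary}\label{cor:component}
Let $H$ be a good hole and $D$ a component of $G-(B\cup U)$. Then $N(D)$
is a clique contained in $B\cup U$. The set $N(D)\cap B$ is empty or is
the union of two consecutive bags, and all its vertices have the same
neighbors in $D$.
\end{corollary}

\begin{proof}
Clearly $N(D)\subseteq B\cup U$. If $D\subseteq R$, then
$N(D)\cap B=\emptyset$ by (P4). Otherwise $D$ meets exactly one $A_i$, by
(P8). Then by (P4) we have $N(D)\cap B=B_i\cup B_{i+1}$, and the
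neighbors in $D$ of any vertex of this set are the vertices of
$D\cap A_i$. In both cases $N(D)$ is a clique by (P4), (P5) and (P7).
\end{proof}

\subsection{Structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Assume that $G$ has no clique cutset and is not a clique. Then $G$ is its
own atom, so it has no obstruction, and it has a hole by
Theorem~\ref{thm:dirac}. By Lemmas~\ref{lem:dominant} and~\ref{lem:good}
it has a good hole $H$. If $G-(B\cup U)$ had a component $D$, the clique
$N(D)$ would separate $D$ from the non-empty set $H-N(D)$. So
$V(G)=B\cup U$, and by (P4) and (P5), $G$ is the join of $B$ and the
possibly empty clique $U$. It remains to represent $B$ by arcs of equal
length.

Call $i$ {\em loose} if $B_i\cup B_{i+1}$ is not a clique. We give each
$v\in B$ an offset $s(v)\in\{0,\ldots,n\}$. For each loose $i$, list
$B_{i+1}$ so that each vertex dominates the next. For $y\in B_{i+1}$ let
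$s(y)$ be the position of $y$ in the list, counting from $1$, and for
$x\in B_i$ let $s(x)$ be the number of neighbors of $x$ in $B_{i+1}$.
These neighbors form an initial segment of the list, so $x$ and $y$ are
adjacent if and only if $s(y)\le s(x)$. By (P6) no vertex receives two
offsets. All remaining offsets are $0$.

Take a circle with points $p_0,\ldots,p_{\ell-1}$ in clockwise order, the
gap from $p_i$ to $p_{i+1}$ being $4n$ if $i$ is loose and $3n$
otherwise. Represent $v\in B_i$ by the closed arc of length $4n$ whose
midpoint lies $s(v)$ units clockwise from $p_i$. Two arcs meet if and
only if their midpoints are at most $4n$ apart in one of the two
directions. A route between midpoints that advances by two or more bags
has length at least $6n-n>4n$. So arcs from distinct non-consecutive bags
are disjoint, in agreement with (P4), while arcs from the same bag meet.
For $x\in B_i$ and $y\in B_{i+1}$ only the clockwise route from $x$ to
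$y$ matters. If $i$ is not loose, its length is at most $3n+n$, and the
arcs meet. If $i$ is loose, its length is $4n+s(y)-s(x)$, and the arcs
meet exactly when $x$ and $y$ are adjacent.
\end{proof}

\section{A recognition algorithm for (pan, even hole)-free graphs}
\label{sec:recognition}

A graph with a good hole may still have an obstruction elsewhere. The
next lemma shows that no single bag is needed to find one.

\begin{lemma}\label{lem:delete}
Let $H$ be a good hole of a graph $G$. If $G$ has an obstruction, then so
does $G-B_0$.
\end{lemma}

\begin{proof}
Take an obstruction of $G$. Let $Z$ be its hole and, if it is a pan, let
$p$ be its pendant vertex.

Suppose first that $Z\subseteq B\cup U$. A vertex of $U$ is adjacent to
all other vertices of $B\cup U$, so $Z\subseteq B$. By (P2), $Z$ has at
most one vertex in each bag. Since edges between bags join only
consecutive bags, the cycle $Z$ has exactly one vertex in each. Thus $Z$
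is odd, and $p$ must exist. But by (P4) and (P6), a vertex of $R$ has no
neighbor on $Z$ and every other vertex has at least two. This is a
contradiction.

So $Z$ meets a component $D$ of $G-(B\cup U)$, to which we apply
Corollary~\ref{cor:component}. Deleting the clique $N(D)$ does not
disconnect the hole $Z$, and therefore $Z\subseteq D\cup N(D)$. Let
$L=H-h_0$. This is an induced path on at least four vertices that avoids
$B_0$. It has a vertex outside the clique $N(D)$. If $N(D)$ meets $B$,
then $N(D)$ contains two bags, so $L$ also has a vertex in $N(D)$.

\smallskip\noindent{\em Case 1: $Z$ avoids $B$.}
Then $Z\subseteq D\cup U$, and the obstruction already lies in $G-B_0$
unless it is a pan with $p\in B_0$. In that event choose $h\in L$ so that
$h$ and $p$ are both in $N(D)$ or both outside it. They have the same
neighbors in $D\cup U$, so $Z+h$ is a pan in $G-B_0$.

\smallskip\noindent{\em Case 2: $Z$ has a vertex $b\in B$.}
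The vertices of $N(D)\cap B$ all have the same closed neighborhood within
$D\cup N(D)$. Hence $b$ is the only vertex of $Z$ in $B$, and $Z-b+h$ is
a hole of $G-B_0$ for every $h\in L\cap N(D)$. Also $|Z\cap U|\le 1$,
because $U+b$ is a clique. A path on at least four vertices and its
complement are both connected, so there is both an edge and a non-edge
between $L\cap N(D)$ and $L-N(D)$. Choose $h\in L\cap N(D)$ and
$h'\in L-N(D)$, adjacent if $Z\cap U=\emptyset$ and non-adjacent
otherwise. The vertex $h'$ is adjacent to all of $U$ and to none of $D$,
so it is pendant to $Z-b+h$. Again $G-B_0$ has a pan.
\end{proof}

\begin{algorithm}
\caption{FIND-OBSTRUCTION}\label{alg:find}
\begin{algorithmic}
\STATE delete the isolated vertices of $G$
\WHILE{$G$ has a hole (Theorem~\ref{thm:TY})}
  \STATE from this hole, obtain an obstruction or a good hole
         (Lemmas~\ref{lem:dominant} and~\ref{lem:good})
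  \IF{an obstruction was obtained}
    \STATE return it and stop
  \ENDIF
  \STATE replace $G$ by $G-B_0$, where $B_0$ is the first bag of the good
         hole
\ENDWHILE
\STATE report that the input is (pan, even hole)-free
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:find}. The current graph is always an induced
subgraph of the input, so anything returned is an obstruction of the
input. Conversely, if the input has an obstruction, then by
Lemma~\ref{lem:delete} the current graph always has one. It is therefore
never chordal, and the last line is not reached.

Once the isolated vertices are gone, at most $2m$ vertices remain, so
each round takes $O(m)$ time. Every round but the last deletes at least
one vertex. The total time is $O(nm)$.
\end{proof}

When the algorithm finds no obstruction, its answer also has a
certificate: the list of good holes it used, together with a perfect
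elimination ordering of the chordal graph that is left.

\section{Conclusion and open problems}\label{sec:conclusions}

Both theorems of \cite{CCH} come down to one linear-time examination of
one hole. Performed once, it gives the structure theorem. Repeated, with a
bag deleted each time, it gives the recognition algorithm. The factor $n$
in the running time arises only because each round starts afresh, which
suggests the following question.

\begin{problem}
Can (pan, even hole)-free graphs be recognized in linear time?
\end{problem}

\end{document}
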